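# Brudnyi's inequality for plurisubharmonic functions from the maximum principle on three complex lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of A. Brudnyi's inequality, which bounds the supremum of a plurisubharmonic function over a real ball by its supremum over a measurable subset. The proof applies one elementary estimate on three complex lines. The only theorem of potential theory it uses is the maximum principle in the plane. The constants are explicit. The same proof covers convex bodies, with the optimal dependence on inradius and diameter.

## 1. Introduction

Let $B(x,t)$ and $B_c(x,t)$ denote the open Euclidean balls in $\mathbb R^n$ and $\mathbb C^n$, and let $\mathbb B$ be the closed unit ball of $\mathbb C^n$. We write $|\omega|$ for the volume of $\omega\subset\mathbb R^n$. For a subset $E$ of a straight segment, $|E|$ denotes its length.

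**Theorem 1.** *Let $r>1$, and let $f:B_c(0,r)\to[-\infty,0]$ be plurisubharmonic with $\sup_{\mathbb B}f\ge-1$. Let $B\subset\mathbb B\cap\mathbb R^n$ be a real ball, open or closed, and let $\omega\subset B$ be measurable with $|\omega|>0$. Then*

$$
\sup_B f\le c(r)\log\frac{4n|B|}{|\omega|}+\sup_\omega f ,
$$

*where $c(r)$ depends only on $r$ and is given by (7) below.*

This contains the main theorem of Brudnyi [1, Theorem 1.2]. That theorem gives the inequality with constants $c(a,r)$ and $d(n)$ in place of $c(r)$ and $4n$, for balls $B=B(x,t)$ such that $B_c(x,at)\subset B_c(0,1)$ with a fixed $a>1$. Its proof also yields $d=4n$. The essential point is that $c$ does not depend on the radius of $B$.

### Earlier proofs

Brudnyi [1] first proves a doubling inequality for complex balls, and uses it to rescale $B$ to unit size. He then extends subharmonic functions from a disc to functions of logarithmic growth, using the Alexander–Taylor comparison of capacities. He concludes with the polynomial representation of Siciak's extremal function and the Remez inequality.

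The simplest earlier proof that I know is due to Truong [6]. It avoids the extension argument but keeps the doubling inequality and the rescaling. It relies on:

- a comparison between the relative and Siciak extremal functions;
- the one-dimensional Alexander–Taylor theorem;
- the strict negativity of the relative extremal function of a real ball;
- the Remez-type bound for the Siciak function of a subset of a line.

Nazarov, Sodin and Volberg [4] prove dimension-free distribution estimates for analytic functions on real balls, and note that these adapt to plurisubharmonic functions. They use Kannan–Lovász–Simonovits localization, Blaschke factorization, the Remez inequality and a nonlinear change of variables. Their estimates compare a function with a quantile instead of its supremum, and are not reproved here.

### What is new

The main contribution is the proof in Section 2. It uses no doubling inequality, extremal function, capacity, Riesz decomposition, Cartan lemma or polynomial inequality. Apart from calculus and basic measure theory, it needs only the following fact [5, §2.3].

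> **Maximum principle.** If $v$ is subharmonic on a bounded open set $W\subset\mathbb C$ and $\limsup v\le0$ at every point of $\partial W$, then $v\le 0$ on $W$.

Section 3 records an extension to convex bodies that comes from the same proof, and shows that it is sharp.

Several ideas are borrowed. Using a Green potential as a barrier is a classical way to estimate harmonic measure; see [3] for background. The choice of a ray in Step 3 is due to Yu. Brudnyi and Ganzburg [2, Lemma 3]. It is also used in [1] and [6], and we include its short proof. A cancellation of two factors of order $\log(1/t)$, like the one that ends our proof, occurs in Truong's proof of the doubling inequality.

## 2. Proof of Theorem 1

Put $u=-f$. Then $u\ge0$, the restriction of $u$ to any complex line is superharmonic (possibly identically $+\infty$), and $\inf_{\mathbb B}u\le1$. Define

$$
\delta=\frac{r^2-1}{r},\qquad \kappa=\frac{4er}{\delta},\qquad
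g(\ell)=\frac12\log\Big(1+\frac{\delta^2}{\ell^2}\Big)\quad(\ell>0).
$$

The function $g$ is positive and decreasing. Since $g(\ell)\ge\log(\delta/\ell)$, we have

$$
\frac{\log(4er/s)}{g(\ell)}\le 1+\frac{\log(\kappa\ell/s)}{g(\ell)}\qquad(s,\ell>0).\tag{1}
$$

**Lemma.** *Let $\Lambda$ be a complex line and let $z\in\Lambda\cap\mathbb B$. Let $E\subset\Lambda\cap\mathbb B$ be a measurable subset of a straight segment, with $|E|>0$. If $|z-w|\le\ell$ for all $w\in E$, then*

$$
\inf_E u\le\frac{\log(4er/|E|)}{g(\ell)}\,u(z).
$$

*Proof.* By inner regularity of length, we may assume that $E$ is compact. Choose an isometric complex coordinate $\zeta$ on $\Lambda$ whose origin is the point of $\Lambda$ nearest to $0$. Then $\Lambda\cap B_c(0,r)$ is a disc $\Delta=\{|\zeta|<R\}$ with $R\le r$. By Pythagoras, $R^2-|\zeta|^2\ge r^2-1$ on $\Lambda\cap\mathbb B$.

Consider the Green function of $\Delta$,

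$$
G(\zeta,w)=\log\frac{|R^2-\zeta\bar w|}{R|\zeta-w|}
=\frac12\log\Big(1+\frac{(R^2-|\zeta|^2)(R^2-|w|^2)}{R^2|\zeta-w|^2}\Big),
$$

and its average over $E$,

$$
U(\zeta)=\frac1{|E|}\int_E G(\zeta,w)\,|dw| .
$$

The function $U$ is harmonic on $\Delta\setminus E$ and tends to $0$ at $\partial\Delta$. The second formula for $G$ gives $U(z)\ge g(\ell)$.

The first formula gives $G(\zeta,w)\le\log(2r/|\zeta-w|)$. The integral of this bound over $E$ can only increase if we project $\zeta$ onto the straight line carrying $E$, and then replace $E$ by the interval of length $|E|$ centred at the projection. Hence, on all of $\Delta$,

$$
U\le\frac2{|E|}\int_0^{|E|/2}\log\frac{2r}{s}\,ds=\log\frac{4er}{|E|}=:M .
$$

Let $m$ be a real number with $0\le m\le\inf_Eu$. The function $v=mU/M-u$ is subharmonic on $\Delta\setminus E$. At $\partial\Delta$ we have $\limsup v\le 0$, because $u\ge0$. At points of $E$ we have both $v\le0$ and $\limsup v\le0$, because $v\le m-u$ and $u$ is lower semicontinuous. By the maximum principle, $v\le0$ on $\Delta$. At the point $z$ this gives $m\,g(\ell)\le M\,u(z)$, which proves the lemma. ∎

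Let $B$ have centre $x$ and radius $t$. Then $|x|+t\le1$, so the complex ball $B'=B_c(x,t/2)$ lies in $\mathbb B$. Put $L=\log(4er/t)$. We use the lemma to pass from $\mathbb B$ to $B'$, from $B'$ to $B$, and from $B$ to $\omega$.

**Step 1: from $\mathbb B$ to $B'$.** Given $z\in\mathbb B$, take a complex line through $z$ and $x$. In it, take an open segment $E$ of length $t$ centred at $x$, so that $E\subset B'$. Apply the lemma with $\ell=2$ and take the infimum over $z$:

$$
\inf_{B'}u\le\frac{L}{g(2)}\,\inf_{\mathbb B}u\le \frac{L}{g(2)}.\tag{2}
$$

**Step 2: from $B'$ to $B$.** Given $z\in B'$, write $z=p+is\theta$ with $p,\theta\in\mathbb R^n$, $|\theta|=1$ and $s\ge 0$. Then $|p-x|<t/2$ and $s<t/2$. The complex line $p+\mathbb C\theta$ contains $z$ and the real segment

$$
E=\{p+\tau\theta:\ -t/2<\tau<t/2\}\subset B .
$$

Apply the lemma with $\ell=t$ and take the infimum over $z$:

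$$
\inf_Bu\le\frac{L}{g(t)}\,\inf_{B'}u.\tag{3}
$$

**Step 3: from $B$ to $\omega$.** After removing a null set, we may assume that $\omega$ is Borel. Fix $z\in B$. For a unit vector $\theta\in\mathbb R^n$, the ray $\{z+s\theta:s\ge0\}$ meets $B$ in a segment of length $\ell_\theta\le2t$, and meets $\omega$ in a set $E_\theta$. Polar coordinates centred at $z$ give

$$
|\omega|\le\int_{S^{n-1}}|E_\theta|\,\ell_\theta^{\,n-1}\,d\theta,
\qquad
n|B|=\int_{S^{n-1}}\ell_\theta^{\,n}\,d\theta .
$$

So some $\theta$ satisfies $\ell_\theta>0$ and $|E_\theta|/\ell_\theta\ge|\omega|/(n|B|)$. Apply the lemma on the line $z+\mathbb C\theta$ with $E=E_\theta$ and $\ell=\ell_\theta$. Using (1) and $g(\ell_\theta)\ge g(2t)$, and then taking the infimum over $z$, we get

$$
\inf_\omega u\le\Big(1+\frac1{g(2t)}\log\frac{\kappa n|B|}{|\omega|}\Big)\inf_Bu.\tag{4}
$$

**Conclusion.** By (2) and (3), $\inf_B u\le L^2/(g(2)g(t))<\infty$. Subtracting $\inf_Bu$ from both sides of (4) therefore gives

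$$
\sup_Bf-\sup_\omega f\le\frac1{g(2)}\cdot\frac{L}{g(t)}\cdot\frac{L}{g(2t)}\cdot\log\frac{\kappa n|B|}{|\omega|}.\tag{5}
$$

The two middle factors are bounded independently of $t$. Indeed, since $t\le1$, inequality (1) with $s=t$ and $\ell=2t$ gives

$$
\frac L{g(t)}\le\frac L{g(2t)}\le1+\frac{\log(2\kappa)}{g(2)}.\tag{6}
$$

Finally, $\kappa\ge4$, so $\log(\kappa X)\le\frac{\log\kappa}{\log4}\log(4X)$ for all $X\ge1$. This proves Theorem 1 with

$$
c(r)=\frac1{g(2)}\Big(1+\frac{\log(2\kappa)}{g(2)}\Big)^2\,\frac{\log\kappa}{\log4}.\tag{7}
$$

∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1.

### Convex bodies

Nazarov, Sodin and Volberg [4, §4] observed that estimates of this kind cannot hold uniformly over thin rectangles. The proof above shows how fast the constant in Theorem 1 deteriorates for thin sets.

**Theorem 2.** *Let $f$ be as in Theorem 1. Let $K\subset\mathbb B\cap\mathbb R^n$ be a compact convex set of diameter $D$ that contains a real ball of radius $t$. For every measurable $\omega\subset K$ with $|\omega|>0$,*

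$$
\sup_Kf-\sup_\omega f\le C(r)\,\frac{\log(4/t)}{\log(4/D)}\,\log\frac{4n|K|}{|\omega|}.
$$

*The factor $\log(4/t)/\log(4/D)$ has the optimal order, already for rectangles in $\mathbb R^2$.*

*Proof.* Steps 1 and 2, applied to the ball inside $K$, give $\inf_Ku\le L^2/(g(2)g(t))$. Step 3 used only that $B$ is convex and has diameter $2t$, so it applies to $K$ with $D$ in place of $2t$. As in (5), we obtain

$$
\sup_Kf-\sup_\omega f\le\frac{L^2}{g(2)\,g(t)\,g(D)}\,\log\frac{\kappa n|K|}{|\omega|}.\tag{8}
$$

The ratio $g(\ell)/\log(4/\ell)$ is continuous and positive on $(0,2]$, and tends to $1$ as $\ell\to0$. It is therefore bounded below by a positive constant depending only on $r$. Also $L\le(2+\log r)\log(4/t)$. Together with (6) and (8), these bounds give the stated inequality.

For optimality, let $0<2t\le s\le1/2$, and put

$$
K=[-s,s]\times[-t,t],\qquad \omega=[-s/2,s/2]\times[-t,t],\qquad N=\frac{\log(r/t)}{\log(2r/s)} .
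$$

The function

$$
f(z_1,z_2)=\frac1{\log r}\max\Big\{N\log\frac{|z_1|}r,\ \log\frac{|z_2|}r\Big\}
$$

is plurisubharmonic and nonpositive on $B_c(0,r)$, and $f(0,1)=-1$. The choice of $N$ gives $N\log\frac{s}{2r}=\log\frac tr$, so

$$
\sup_Kf-\sup_\omega f=\frac{N\log2}{\log r}.
$$

Here $|K|/|\omega|=2$. Since $2s\le D\le3s$, the number $N$ is comparable to $\log(4/t)/\log(4/D)$, with constants depending only on $r$. ∎

### Large $r$ and polynomials

As $r\to\infty$, we have $\kappa\to4e$ and $g(2)\sim\log r$, so (7) gives $c(r)=O(1/\log r)$. This order is optimal. To see this, take $n=1$, $f(z)=\log(|z|/r)/\log r$, $B=[-1,1]$ and $\omega=[-\varepsilon,\varepsilon]$. Letting $\varepsilon\to0$ shows that any admissible constant is at least $1/\log r$.

Now let $P$ be a polynomial of degree $k\ge1$. Bernstein's growth inequality $\sup_{B_c(0,r)}|P|\le r^k\sup_{\mathbb B}|P|$ shows that (8) applies to

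$$
f=\frac{\log|P|-\sup_{B_c(0,r)}\log|P|}{k\log r}.
$$

For fixed $K$, each of $L$, $g(2)$, $g(t)$ and $g(D)$ is asymptotic to $\log r$. Letting $r\to\infty$ in (8) gives

$$
\sup_K|P|\le\Big(\frac{4en|K|}{|\omega|}\Big)^k\sup_\omega|P| .
$$

This is the usual power form of the Remez–Brudnyi–Ganzburg inequality [2], with $4e$ in place of $4$. So the polynomial inequality on which the earlier proofs rest is, up to that constant, a consequence of the present argument.

## References

1. A. Brudnyi, *Local inequalities for plurisubharmonic functions*, Ann. of Math. **149** (1999), 511–533; arXiv:math/9903199.
2. Yu. Brudnyi and M. Ganzburg, *On an extremal problem for polynomials of $n$ variables*, Izv. Akad. Nauk SSSR Ser. Mat. **37** (1973), 344–355.
3. J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.
4. F. Nazarov, M. Sodin and A. Volberg, *Local dimension-free estimates for volumes of sublevel sets of analytic functions*, Israel J. Math. **133** (2003), 269–283; arXiv:math/0108213.
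5. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
6. T. T. Truong, *Local growth of pluri-subharmonic functions*, arXiv:0908.4355 (2009).
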